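\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\newtheorem{cnj}[subsubsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Beyond the supersymmetric center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
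Over any ground ring, the center of a Hecke algebra of type $A$ consists of the
symmetric polynomials in the Jucys--Murphy elements. For walled Brauer algebras
the expected answer is given by the supersymmetric polynomials. We show that this
answer is wrong over $\Z[q^{\pm1},t^{\pm1},(q-q^{-1})^{-1}]$, which disproves
Morton's conjecture in the integral form stated by Jung and Kim. At a root of unity,
and for the classical algebras in positive characteristic, the expected answer holds
in all ranks if and only if the loop parameter is not integral. In the integral case
we bound the missing part of the center from below by a product of two partition
numbers, asymptotically.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Put $z=q-q^{-1}$ and
$$
\bA=\Z[q^{\pm1},t^{\pm1},\delta]/(t-t^{-1}-z\delta).
$$
For a commutative $\bA$-algebra $A$, let $H_{r,s}(A)$ be the quantized walled
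Brauer algebra over $A$. This is the HOMFLY skein algebra of tangles with $r$
endpoints oriented up and $s$ oriented down on each side. For $s=0$ it is the Hecke
algebra $\cH_r$, and for $q=t=1$ it is the walled Brauer algebra $B_{r,s}(\delta)$.

The algebra contains commuting Jucys--Murphy elements
$\xi_1,\ldots,\xi_r$, $\eta_1,\ldots,\eta_s$, see~\ref{ss:algebras}. We denote by
$Z_{r,s}(A)$ its center and by $S_{r,s}(A)\subset Z_{r,s}(A)$ the $A$-subalgebra
generated by the coefficients of the series
\begin{equation}
\label{eq:series}
\prod_{i=1}^r(1-\xi_iu)\prod_{j=1}^s(1-\eta_ju)^{-1}.
\end{equation}
The elements of $S_{r,s}(A)$ are the {\sl supersymmetric polynomials} in the
Jucys--Murphy elements. The problem is to decide when $S_{r,s}(A)=Z_{r,s}(A)$.

\subsection{Earlier work}
For $s=0$ the equality holds over every $A$. This is the Dipper--James conjecture,
proved by A.~Francis and J.~Graham~\cite{FG}. The question for general $s$ goes back
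to H.~Morton~\cite{Mo2}. J.~H.~Jung and M.~Kim~\cite{JK} state his conjecture as follows.

\begin{cnj}
\label{cnj:morton}
One has $S_{r,s}(A)=Z_{r,s}(A)$ for $A=\Z[q^{\pm1},t^{\pm1},z^{-1}]$.
\end{cnj}

They prove the equality over $\C(q,t)$. The version for the complex algebras
$B_{r,s}(\delta)$ was conjectured by A.~Sartori and C.~Stroppel~\cite{SS}. It was
verified in the semisimple case in~\cite{JK} and for $s=1$ in~\cite{CDPSW}, and
it is now known in full, see~\cite{Hi}.

\begin{thm}[S.~Hirota]
\label{thm:hirota}
For all $r,s$ and all $\delta\in\C$, the center of the complex algebra
$B_{r,s}(\delta)$ consists of the supersymmetric polynomials in the Jucys--Murphy
elements.
\end{thm}

\subsection{}
Thus the expected answer is correct for $s=0$ over all rings, and for all $s$ in
the classical case over $\C$. We show that the common generalization fails,
and by a wide margin.

Let $p(r)$ be the number of partitions of $r$. Over the fraction field of $\bA$
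the center has dimension
$$
N_{r,s}=\sum_{k=0}^{\min(r,s)}p(r-k)p(s-k)\leq(r+1)p(r)p(s).
$$
All asymptotic statements below refer to $r,s\to\infty$ with $r-s$ bounded.

\begin{thm}
\label{thm:ring}
Let $A=\Z[q^{\pm1},t^{\pm1},z^{-1},f^{-1}]$, where $f$ is any nonzero Laurent
polynomial in $q,t$ with integer coefficients. Then any generating set of the
$A$-module $Z_{r,s}(A)/S_{r,s}(A)$ has at least $(1-o(1))p(r)p(s)$ elements.
In particular, Conjecture~\ref{cnj:morton} is false for $H_{r,r}$ for all
sufficiently large $r$.
\end{thm}

To state the result over fields, we introduce the following elements of $\bA$:
$$
[m]=\frac{q^m-q^{-m}}{z},\qquad
[\delta+m]=\frac{tq^m-t^{-1}q^{-m}}{z}=q^m\delta+t^{-1}[m].
$$

\begin{dfn}
Let $F$ be a field with a homomorphism $\bA\to F$. We assume that either $z\ne0$ in
$F$ (the {\sl quantum} case) or $q=t=1$ (the {\sl classical} case).
\begin{itemize}
\item[1.] The {\sl quantum characteristic} of $F$ is the least $\ell>0$ with
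$[\ell]=0$. If there is no such $\ell$, we put $\ell=\infty$.
\item[2.] The parameter $\delta$ is {\sl integral} if $[\delta+m]=0$ for some $m\in\Z$.
\end{itemize}
\end{dfn}

In the quantum case $\ell$ is the order of $q^2$, and integrality means that
$t\in\pm q^\Z$. In the classical case a finite $\ell$ is the characteristic of $F$,
and integrality means that $\delta\in\Z\cdot1_F$.

\begin{thm}
\label{thm:field}
Let $F$ be as above.
\begin{itemize}
\item[1.] If $\delta$ is not integral, then $S_{r,s}(F)=Z_{r,s}(F)$ for all $r,s$.
\item[2.] If $\delta$ is integral and $\ell<\infty$, then
$$
\dim Z_{r,s}(F)-\dim S_{r,s}(F)\geq(1-o(1))p(r)p(s).
$$
\end{itemize}
\end{thm}

Both dimensions are invariant under field extensions. Together with
Theorem~\ref{thm:hirota}, we therefore get the answer in the classical case for
every field.

\begin{crl}
The center of $B_{r,s}(\delta)$ over a field $F$ consists of supersymmetric
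polynomials for all $r,s$ if and only if $F$ has characteristic zero or $\delta$ lies
outside the prime subfield.
\end{crl}

\subsection{}
Our method comes from the work of M.~Gorelik, V.~Hinich and
V.~Serganova~\cite{GHS} on the centers of Lie superalgebras. They regard a ring of
supersymmetric type as the ring of functions on a quotient space, and work with the
structure sheaf of that space. The functions vanishing on the atypical locus form
a conductor: an ideal that is also an ideal on a much simpler covering space.
Because the cover is affine, this ideal has no first cohomology. Restriction to the
atypical locus is then surjective, and one can argue by induction.

In our setting $\Spec S_{r,s}(A)$ is glued from $N_{r,s}$ copies of $\Spec A$, and
the atypical locus is $\Spec S_{r-1,s-1}(A)$. For nonintegral $\delta$ the
conductor is generated by a resultant, as in~\cite{GHS}, and the induction
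gives Theorem~\ref{thm:field}(1).

For integral $\delta$ the conductor is much larger. We construct sections of it
on the complement of finitely many points of the $(q,t)$-plane. This complement
is not affine. The sections extend across the missing points as central elements,
but need not extend as supersymmetric polynomials. To see that most of them do not,
we compare their number with the number of supersymmetric polynomials of low order.
The two numbers have the same leading exponential growth. The comparison is decided
by the fluctuations of a random partition.

\subsection{}
The mechanism is visible in a small example. Let $R=\C[u,v]$ and let
$S\subset R\times R$ consist of the pairs of polynomials that agree at the origin.
Then $\Spec S$ is a pair of planes glued at a point. Away from this point the
idempotent $(1,0)$ is a section of the structure sheaf, although it is not in $S$.
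It does lie in every finite free $R$-algebra $H\supset S$, since a section of a vector
bundle on the plane extends across a point. If $S$ is central in $H$, the center
of $H$ is thus strictly larger than $S$.

\subsection{}
Two limitations should be noted. First, the proof is asymptotic, and we do not
know the smallest counterexample. Second, Morton's skein computations
in~\cite{Mo1} allow all the denominators $q^k-q^{-k}$. The resulting ring has no
points at roots of unity, and we make no claim about it. Theorem~\ref{thm:ring} shows
that no finite set of denominators is enough.

The combinatorics of Section~\ref{sec:conductor} is that of the weight diagrams
of J.~Brundan and C.~Stroppel~\cite{BS}, whose arc algebras also underlie~\cite{Hi}.
Poles governed by such diagrams were studied by A.~Sergeev and
A.~Veselov~\cite{SV} for Jack--Laurent functions. For traceless projectors in
$B_{r,s}(\delta)$ see~\cite{Go}. We do not use the results of these four papers in
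the proofs of Theorems~\ref{thm:ring} and~\ref{thm:field}. The use of a product measure
on partitions in Section~\ref{sec:random} follows A.~Vershik~\cite{V}.

\section{Supersymmetric central elements}

\subsection{The algebras}
\label{ss:algebras}
The oriented skein category is spanned by framed oriented tangles, subject to three
relations. The positive crossing minus the negative one equals $z$ times their
smoothing, the positive curl equals $t$, and the unknot equals $\delta$.
The algebra $H=H_{r,s}$ is the endomorphism algebra of $\uparrow^r\downarrow^s$.
It is free of rank $(r+s)!$ over $\bA$, and $H(A)=H(\bA)\otimes A$,
see~\cite{DDS,Br}. We omit the indices $r,s$ when they are fixed.

For $r,s>0$, let
$\iota:\ \uparrow^{r-1}\downarrow^{s-1}\to\ \uparrow^r\downarrow^s$ insert a cup in
the middle, and let $\iota^*$ be the corresponding cap. Let $J$ be the ideal
generated by $E=\iota\iota^*$. If $rs=0$, we put $J=0$. One has
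$H/J=\cH_r\otimes\cH_s$.

Let $M_k$ be the double braiding of the $k$-th strand with the first $k-1$
strands. Put
$$
x_i=M_i,\quad y_j=t^{-2}M_{r+j}^{-1},\qquad
\xi_i=\frac{x_i-1}{z},\quad\eta_j=\frac{y_j-1}{z}.
$$
Switching the crossings one at a time shows that $M_k^{\pm1}-1$ is divisible by $z$.
Also $t^{-2}-1=-zt^{-1}\delta$. Hence $\xi_i,\eta_j\in H(\bA)$. At $q=t=1$ they
become the elements $L_i$ and $-L_{r+j}$ of~\cite{JK}. If $z$ is invertible in $A$,
replacing $\xi,\eta$ with $x,y$ in~(\ref{eq:series}) does not change $S(A)$.

\subsection{Sheets}
\label{ss:sheets}
Let $\K$ be the fraction field of $\bA$. Denote by $X=X_{r,s}$ the set of pairs of
partitions $\mu=(\lambda,\nu)$ with $r-|\lambda|=s-|\nu|\geq0$. We call $\mu$
a {\sl top} pair if $|\lambda|=r$. The content of a box, its column minus its row,
is denoted by $\ct(\square)$. We use the following known facts, see~\cite{KM,JK,Br}.

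\begin{itemize}
\item[1.] The skein category over $\K$ is split semisimple, with simple objects
$V_\mu$ labeled by pairs of partitions. The primitive central idempotents
of $H(\K)$ are the projections $e_\mu$, $\mu\in X$, onto the isotypic components.
The ideal $J$ is the sum of the blocks that are not top. A top block
$(\lambda,\nu)$ maps onto the block $(\lambda,\nu)$ of $\cH_r\otimes\cH_s$.
\item[2.] The elements $x_i,y_j$ are simultaneously diagonalizable. Up to reordering,
each joint eigenvalue on the block $\mu$ consists of
\begin{equation}
\label{eq:eigen}
x=q^{2\ct(\square)}\ \ (\square\in\lambda),\qquad
y=t^{-2}q^{-2\ct(\square)}\ \ (\square\in\nu),
\end{equation}
and of $r-|\lambda|$ further pairs in which $x$ and $y$ are equal.
\end{itemize}

The further pairs cancel in~(\ref{eq:series}). So any polynomial $f$ in the
coefficients of~(\ref{eq:series}) acts on $V_\mu$ by a scalar $f(\mu)$ that does
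not depend on $r,s$. Thus $f$ is central and
\begin{equation}
\label{eq:restrict}
fE=\iota f\iota^*,
\end{equation}
where on the right $f$ is evaluated in $H_{r-1,s-1}$. Since $H(\bA)$ is free, both
assertions hold over $\bA$, and hence over any $A$.

When $A$ is a domain containing $\bA$, we identify a central element
$\sum f(\mu)e_\mu$ with the function $f$ on $X$. Then $S(A)$ is a subring of $A^X$.
Its spectrum is glued from copies of $\Spec A$ indexed by $X$.

\subsection{The resultant}
Put $T=\prod_{i,j}(\xi_i-\eta_j)$. For a top pair $\mu$ the eigenvalue of $T$ is,
up to a unit of $\bA$,
\begin{equation}
\label{eq:T}
T(\mu)=\prod_{\square\in\lambda,\ \square'\in\nu}
[\delta+\ct(\square)+\ct(\square')].
\end{equation}
We call a polynomial {\sl bisymmetric} if it is symmetric in the $\xi_i$ and in the
$\eta_j$ separately.

\begin{lem}
\label{lem:resultant}
Let $A$ be a commutative $\bA$-algebra.
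\begin{itemize}
\item[1.] If $g\in A[\xi,\eta]$ is bisymmetric, then $Tg\in S(A)$ and $TgJ=0$.
\item[2.] If $a$ is central in $\cH_r$ and $b$ is central in $\cH_s$, then
$a\otimes b\in H/J$ is the image of a bisymmetric polynomial.
\end{itemize}
\end{lem}
\begin{proof}
For 1 we may assume that $g=s_\lambda(\xi)s_\nu(\eta)$ is a product of Schur
polynomials. By the factorization formula~\cite[I.3, Example 23]{Mac}, $Tg$ is then
a supersymmetric Schur polynomial up to sign. So it is an integral polynomial in the
coefficients of~(\ref{eq:series}). It vanishes on the pairs that are not top, by
\ref{ss:sheets}(2). Hence $TgJ=0$ over $\K$, over $\bA$, and over $A$.

Modulo $J$, the $\xi_i$ are the Jucys--Murphy elements of $\cH_r$, up to a unit.
The $\eta_j$ are obtained by an invertible affine substitution from the Jucys--Murphy
elements of $\cH_s$ built from the inverse crossings. So 2 follows from the theorem
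of~\cite{FG}: over any commutative ring with $q$ invertible, the center of the Hecke
algebra is the set of symmetric polynomials in these elements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:field}(1)}
We use induction on $\min(r,s)$. The case $rs=0$ is Lemma~\ref{lem:resultant}(2).
Let $rs>0$ and $a\in Z_{r,s}(F)$.

Since $\delta\ne0$, the element $E'=\delta^{-1}E$ is an idempotent, and
$b\mapsto\delta^{-1}\iota b\iota^*$ identifies $H_{r-1,s-1}$ with $E'HE'$.
The element $aE'$ is central in $E'HE'$. By the induction hypothesis
and~(\ref{eq:restrict}), there is $f\in S_{r,s}(F)$ with $aE=fE$. Subtracting $f$, we
can assume that $aJ=0$.

In $H/J$ one has $\prod_{\mu\text{ top}}(T-T(\mu))=0$, since this holds over $\K$
and $H/J$ is free over $\bA$. By~(\ref{eq:T}) and nonintegrality, $T$ is invertible
modulo $J$. By Lemma~\ref{lem:resultant}(2), there is a bisymmetric $g$ with
$a'=a-Tg\in J$. By Lemma~\ref{lem:resultant}(1), $a'J=0$ and $Ta'=0$.
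Choose $h\in H$ with $1-Th\in J$. Then $a'=a'Th+a'(1-Th)=0$, so
$a=Tg\in S_{r,s}(F)$. \qed

\section{The conductor}
\label{sec:conductor}

In this section $R=\C[q^{\pm1},t^{\pm1},z^{-1}]$, and $\mu=(\lambda,\nu)$ is a top
pair. We look for a small multiple of $e_\mu$ that lies in $H(R)$.

\subsection{Cuts}
The {\sl Maya sequence} $(a_i)_{i\in\Z}$ of $\lambda$ is the indicator function
of the set $\{\lambda_k-k\mid k\geq1\}$. Let $\alpha_i$ be the number of boxes of
$\lambda$ of content $i$. Adding a box of content $i$ moves a $1$ from the position
$i-1$ to the position $i$. Therefore
\begin{equation}
\label{eq:maya}
a_i=\mathbf 1_{i<0}+\alpha_i-\alpha_{i+1},\qquad
|\lambda|=\sum_ii\,(a_i-\mathbf 1_{i<0}).
\end{equation}
Let $(b_i)$ be the Maya sequence of $\nu$.

\begin{dfn}
For $m,c\in\Z$ put
$$
K_m(c)=\sum_{i<c}(1-a_i)b_{m-i}+\sum_{i\geq c}a_i(1-b_{m-i}),
\qquad k_m(\mu)=\min_cK_m(c).
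$$
We refer to $c$ as a {\sl cut}.
\end{dfn}

The sums are finite. For $|m|$ large, the cut $c=\lceil m/2\rceil$ gives
$k_m(\mu)=0$. In the language of~\cite{BS}, $k_m(\mu)$ is the number of arcs in the
diagram of $\mu$ at $\delta=-m-1$.

\subsection{Atypical divisors}
Put $\Delta_m=t^2q^{2m+2}-1$. Up to a unit of $R$, this is $[\delta+m+1]$.

\begin{prp}
\label{prp:divisor}
Let $\fp\subset R$ be a prime ideal of height one containing $\Delta_m$. Then
$\Delta_m^{k_m(\mu)}e_\mu\in S(R_\fp)$.
\end{prp}
\begin{proof}
The ideal $\fp$ is generated by $t\pm q^{-m-1}$, so its residue field is $\C(q)$.
Write $t^{-2}q^{-2m-2}=1+\varpi$. Then $\varpi$ is a unit multiple of $\Delta_m$.

For an arbitrary $\mu'=(\lambda',\nu')\in X$, let $\alpha_i(\mu')$ be the number of
boxes of $\lambda'$ of content $i$. Let $\beta_i(\mu')$ be the number of boxes of
$\nu'$ of content $m+1-i$, and put $\gamma_i=\alpha_i-\beta_i$. These functions on
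$X$ vanish for $i$ outside a finite set $I$. By~(\ref{eq:eigen}), the power sum
$P_k=\sum x_i^k-\sum y_j^k\in S(R_\fp)$ is the function
\begin{equation}
\label{eq:power}
P_k=\sum_{i\in I}\gamma_iq^{2ik}-\bigl((1+\varpi)^k-1\bigr)\sum_{i\in I}\beta_iq^{2ik}.
\end{equation}
The Vandermonde matrix $(q^{2ik})$, with $i\in I$ and $1\leq k\leq|I|$, is invertible
over $R_\fp$.

Let $\Gamma=\{\mu'\in X\mid\gamma_i(\mu')=\gamma_i(\mu)\text{ for all }i\}$.
If $\mu'\notin\Gamma$, then $P_k(\mu')\not\equiv P_k(\mu)$ modulo $\fp$ for some $k$.
The function $(P_k-P_k(\mu'))/(P_k(\mu)-P_k(\mu'))$ then belongs to $S(R_\fp)$.
The product of these functions over all $\mu'\notin\Gamma$ is an element
$g\in S(R_\fp)$ such that $g(\mu)=1$ and $g=0$ outside $\Gamma$.

On $\Gamma$ the first sum in~(\ref{eq:power}) is constant. Moreover,
$(1+\varpi)^k-1$ is a unit multiple of $\varpi$ in $R_\fp$. Inverting the Vandermonde
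matrix, we see that each $\varpi\beta_i$ agrees on $\Gamma$ with an element of
$S(R_\fp)$.

Let $a',b'$ be the Maya sequences of $\mu'$. By~(\ref{eq:maya}),
$$
b'_{m-i}=\mathbf 1_{i>m}+\beta_{i+1}(\mu')-\beta_i(\mu').
$$
This has two consequences. The function $\mu'\mapsto\varpi b'_{m-i}$ agrees on
$\Gamma$ with an element of $S(R_\fp)$, and
\begin{equation}
\label{eq:occupancy}
a'_i+b'_{m-i}=a_i+b_{m-i}\qquad\text{for all }\mu'\in\Gamma,\ i\in\Z.
\end{equation}

Fix a cut $c$ and put
$$
\phi(\mu')=\prod_{\substack{i<c\\a_i=0,\ b_{m-i}=1}}\varpi b'_{m-i}\ \cdot
\prod_{\substack{i\geq c\\a_i=1,\ b_{m-i}=0}}\varpi(1-b'_{m-i}).
$$
Then $g\phi\in S(R_\fp)$ and $\phi(\mu)=\varpi^{K_m(c)}$. It remains to show that
$\phi$ vanishes at all other points of $\Gamma$.

Let $\mu'\in\Gamma$ and $\phi(\mu')\ne0$. Suppose that $i<c$ and $a_i=0$. If
$b_{m-i}=0$, then $a'_i=0$ by~(\ref{eq:occupancy}). If $b_{m-i}=1$, then
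$b'_{m-i}=1$ because $\phi(\mu')\ne0$, and again $a'_i=0$. Thus $a'_i\leq a_i$ for
$i<c$. The same argument gives $a'_i\geq a_i$ for $i\geq c$. Since
$\sum(a'_i-a_i)=0$, formula~(\ref{eq:maya}) yields
$$
|\lambda'|-|\lambda|=\sum_i\left(i-c+\tfrac12\right)(a'_i-a_i),
$$
and every term on the right is nonnegative. But $\mu$ is a top pair, so
$|\lambda'|\leq|\lambda|$. Hence $a'=a$, and $b'=b$ by~(\ref{eq:occupancy}).
\end{proof}

\subsection{Extension across points}
Put $h_\lambda=\prod[h]$, where $h$ runs over the hook lengths of $\lambda$. Up to a
power of $q$, this is the Schur element of $\cH_r$. So $h_\lambda$ times the
primitive central idempotent attached to $\lambda$ lies in the Hecke algebra over
$\Z[q^{\pm1}]$, see~\cite[Chapters 7 and 10]{GP}.

\begin{prp}
\label{prp:central}
For any top pair $\mu=(\lambda,\nu)$, the element
$$
C_\mu=h_\lambda h_\nu\prod_{m\in\Z}\Delta_m^{k_m(\mu)}\cdot e_\mu
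$$
belongs to $Z(R)$.
\end{prp}
\begin{proof}
We claim that $C_\mu\in S(R_\fp)$ for every prime $\fp$ of height one.
If $\fp$ contains some $\Delta_m$, this is Proposition~\ref{prp:divisor}.
Otherwise $T(\mu)$ is invertible in $R_\fp$ by~(\ref{eq:T}).
By Lemma~\ref{lem:resultant}(2), there is a bisymmetric polynomial $g$ over $R$ whose
value is $h_\lambda h_\nu$ at $\mu$ and zero at the other top pairs.
Then $Tg=T(\mu)h_\lambda h_\nu e_\mu$ lies in $S(R)$, and the claim follows.

Since $R$ is normal and $H(R)$ is free, $H(R)$ is the intersection of the $H(R_\fp)$
over all primes of height one. Hence $C_\mu\in H(R)$.
\end{proof}

In other words, $C_\mu$ is a section of the conductor of the structure sheaf of
$\Spec S(R)$, defined away from finitely many points of the $(q,t)$-plane.

\section{Roots of unity}

\subsection{}
Fix $\zeta,\tau\in\C^\times$ such that $\zeta^2$ has finite order $\ell\geq2$ and
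$\tau\in\pm\zeta^\Z$. Let $\fm\subset R$ be the maximal ideal of the point
$(q,t)=(\zeta,\tau)$. The integers $m$ with $\Delta_m\in\fm$ form a residue class
modulo $\ell$, which we denote by $M$. Both remaining theorems will follow from the
next one.

\begin{thm}
\label{thm:local}
Any generating set of the $R_\fm$-module $Z(R_\fm)/S(R_\fm)$ has at least
$(1-o(1))p(r)p(s)$ elements.
\end{thm}

We deduce it from a combinatorial estimate, whose proof is postponed to
Section~\ref{sec:random}.

\begin{prp}
\label{prp:typical}
There is $c_0>0$ such that all but $o(p(r)p(s))$ top pairs $\mu$ satisfy
$$
\sum_{m\in M}k_m(\mu)\leq\frac{2r}{\ell}-c_0r^{5/8}.
$$
\end{prp}

From now on $\kappa=\pi\sqrt{2/3}$, and $p_\ell(d)$ is the number of $\ell$-tuples of
partitions of total size $d$. Implied constants may depend on $\ell$ and on the bound
for $|r-s|$. We need two classical estimates:
\begin{equation}
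\label{eq:HR}
p(r)\geq r^{-O(1)}\exp(\kappa\sqrt r),\qquad
\sum_{d\leq D}p_\ell(d)\leq\exp(\kappa\sqrt{\ell D}).
\end{equation}
The first is a weak form of the Hardy--Ramanujan formula~\cite{HR}. For the second,
note that for every $\theta>0$ the sum is at most
$$
\exp(\theta D)\prod_{k\geq1}(1-\exp(-\theta k))^{-\ell}
\leq\exp\left(\theta D+\frac{\ell\pi^2}{6\theta}\right),
$$
and minimize over $\theta$.

\subsection{Supersymmetric polynomials of low order}
A central element of $H(R_\fm)$ has its eigenvalues in $R_\fm$, because this ring is
normal. We restrict them to the line
\begin{equation}
\label{eq:line}
q=\zeta(1+\eps),\qquad t=\tau(1+\eps/2).
\end{equation}
For an integer $D\geq0$ put $B=\C[\eps]/(\eps^{D+1})$. We obtain a homomorphism
$\rho$ from $Z(R_\fm)$ to the ring of $B$-valued functions on the set of top pairs.

\begin{lem}
\label{lem:few}
The set $\rho(S(R_\fm))$ is contained in a $B$-submodule generated by at most
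$r^{O(1)}\exp(\kappa\sqrt{\ell D})$ elements.
\end{lem}
\begin{proof}
Divide the top pairs into classes, according to the numbers of boxes of $\lambda$
and of $\nu$ with content in each residue class modulo $\ell$. There are at most
$(r+1)^\ell(s+1)^\ell$ classes. So it suffices to show that the restrictions to one
class lie in a module with at most $\sum_{d\leq D}p_\ell(d)$ generators.

On one class we can order the boxes so that the point $(x(\mu),y(\mu))$ given
by~(\ref{eq:eigen}) is congruent modulo $\eps$ to a point $(x^0,y^0)$ independent of
$\mu$. The coordinates of $(x^0,y^0)$ are $\ell$-th roots of unity. Sort the variables
into $\ell$ groups according to these roots.

The module $S(R_\fm)$ is spanned by polynomials $f(x,y)$ with complex coefficients
that are bisymmetric and have the {\sl cancellation property}: after the substitution
$x_i=y_j=u$ they do not depend on $u$. Let $f=\sum f_d$ be the Taylor expansion at
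$(x^0,y^0)$, with $f_d$ homogeneous of degree $d$ in $x-x^0$, $y-y^0$.
Each $f_d$ is bisymmetric and has the cancellation property within every group of
variables.

By Stembridge's theorem~\cite{St}, the complex polynomials in one group of
variables with these two properties are generated by the supersymmetric power sums.
There is one power sum in each positive degree. The polynomials having the
properties in every group form the tensor product of these $\ell$ algebras.
So $f_d$ belongs to a vector space of dimension at most $p_\ell(d)$ that does not
depend on $f$. Finally, the value of $f_d$ at $(x(\mu),y(\mu))$ is divisible by
$\eps^d$, so only the terms with $d\leq D$ contribute to $\rho(f)$.
\end{proof}

The same proof applies to bisymmetric Laurent polynomials with the cancellation
property. Thus Theorem~\ref{thm:ring} remains true if negative powers of $x_i,y_j$ are
allowed.

\subsection{Proof of Theorem~\ref{thm:local}}
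We compute the order of vanishing of $C_\mu$ on the line~(\ref{eq:line}).
The factor $[h]$ has order one if $\ell$ divides $h$, and order zero otherwise.
The factor $\Delta_m$ has order zero for $m\notin M$. For $m\in M$ it equals
$(2m+3)\eps+O(\eps^2)$, so it has order one.

Let $w(\lambda)$ be the number of hooks of $\lambda$ whose length is divisible by
$\ell$. It is at most $|\lambda|/\ell$, see~(\ref{eq:core}) below. The eigenvalue of
$C_\mu$ at $\mu$ has order
$$
D(\mu)=w(\lambda)+w(\nu)+\sum_{m\in M}k_m(\mu).
$$
Put $D=\lfloor4r/\ell-c_0r^{5/8}/2\rfloor$, and let $Y$ be the set of top pairs with
$D(\mu)\leq D$. By Proposition~\ref{prp:typical}, $|Y|=(1-o(1))p(r)p(s)$.

On the other hand, $\sqrt{\ell D}\leq2\sqrt r-\ell c_0r^{1/8}/8$. By the first
estimate in~(\ref{eq:HR}), the number of generators in Lemma~\ref{lem:few} is
$o(p(r)p(s))$.

Suppose that $Z(R_\fm)/S(R_\fm)$ has $n$ generators. Then $\rho(Z(R_\fm))$ lies in a
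$B$-module with $n+o(p(r)p(s))$ generators. By Proposition~\ref{prp:central}, this
module contains the functions $\rho(C_\mu)$, $\mu\in Y$. They are nonzero and are
supported at distinct points, so they generate a direct sum of $|Y|$ nonzero cyclic
modules. Since $B$ is a quotient of a discrete valuation ring, this direct sum needs
$|Y|$ generators, and a submodule never needs more generators than the ambient module.
Therefore $|Y|\leq n+o(p(r)p(s))$. \qed

\subsection{Proof of Theorem~\ref{thm:ring}}
Choose $n\in\Z$ with $f(q,q^n)\ne0$. Then choose a root of unity $\zeta\ne\pm1$ with
$f(\zeta,\zeta^n)\ne0$, and put $\tau=\zeta^n$. The ring $R_\fm$ is a flat
$A$-algebra. The center is the kernel of the map given by the commutators with a
basis of $H$, so it commutes with flat base change. Hence
$$
(Z(A)/S(A))\otimes_AR_\fm=Z(R_\fm)/S(R_\fm),
$$
and Theorem~\ref{thm:local} applies. \qed

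\subsection{Proof of Theorem~\ref{thm:field}(2)}
The dimension of a kernel cannot drop under specialization, so
$\dim Z(F)\geq N_{r,s}$. It therefore suffices to prove that
\begin{equation}
\label{eq:defect}
N_{r,s}-\dim S(F)\geq(1-o(1))p(r)p(s).
\end{equation}

\subsubsection{}
Let $F$ have characteristic zero. Since $\ell<\infty$, we are in the quantum case,
and $q,t$ are roots of unity. So we may assume that $F=R/\fm=\C$.

Put $k=\dim S(F)$ and lift a basis of $S(F)$ to $S(R_\fm)$. The lifts are linearly
independent in $H(F)$. Hence they span a direct summand of $H(R_\fm)$, which is
also a direct summand of $Z(R_\fm)$.

The module $Z(R_\fm)$ is the kernel of a map of finite free modules over a regular
local ring of dimension two. So it is free, of rank $N_{r,s}$. It follows that
$Z(R_\fm)/S(R_\fm)$ is generated by $N_{r,s}-k$ elements, and~(\ref{eq:defect})
follows from Theorem~\ref{thm:local}.

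\subsubsection{}
Let $F$ have positive characteristic. We lift the parameters to a discrete valuation
ring $O$, a localization of a ring of cyclotomic integers.

In the quantum case $t=\pm q^n$. We lift $q$ to a root of unity $\zeta$ of the same
order and put $\tau=\pm\zeta^n$.

In the classical case $\delta=n$ for an integer $n$, and $\ell$ is the characteristic.
We take for $\zeta$ a primitive $\ell$-th root of unity if $\ell$ is odd, and
$\zeta=\sqrt{-1}$ if $\ell=2$. We put $\tau=\zeta^n$. Then $\zeta$ and $\tau$
reduce to $1$, and $(\tau-\tau^{-1})/(\zeta-\zeta^{-1})$ lies in $O$ and reduces to $n$.

In both cases we obtain a map $\bA\to O$ whose reduction agrees with $\bA\to F$
after a field extension, and $\zeta^2$ has order $\ell$. The free $O$-module $S(O)$
maps onto the supersymmetric algebra over the residue field. So $\dim S(F)$ is at
most the rank of $S(O)$, which is the dimension of $S$ over the fraction field of $O$.
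Thus~(\ref{eq:defect}) follows from the case of characteristic zero. \qed

\section{Typical pairs of partitions}
\label{sec:random}

In this section we prove Proposition~\ref{prp:typical}. We first evaluate the sum of
the $K_m$ at the middle cuts $c=\lceil m/2\rceil$, and find that it is close to
$2r/\ell$. We then show that, for most pairs, moving the cuts lowers this sum.

\subsection{Runners}
We recall the description of partitions by cores and quotients, see~\cite[2.7]{JaK}.
For $0\leq v<\ell$, the $v$-th {\sl runner} of $\lambda$ is the sequence
$a^v_I=a_{\ell I+v}$, $I\in\Z$. Its {\sl charge} is
$\sigma_v(\lambda)=\sum_I(a^v_I-\mathbf 1_{I<0})$.

For two sequences $a,b$ of zeros and ones, equal to $1$ far to the left and to $0$ far
to the right, put
$$
Q(a,b)=\sum_{I<I'}(1-a_I)b_{I'}.
$$
Then $w(\lambda)=\sum_vQ(a^v,a^v)$. A partition is determined by its charges and by an
$\ell$-tuple of partitions of total size $w(\lambda)$. One has
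\begin{equation}
\label{eq:core}
|\lambda|=|\core\lambda|+\ell w(\lambda),\qquad
|\core\lambda|=\sum_v\left(\frac\ell2\sigma_v^2+v\sigma_v\right).
\end{equation}
In particular, $\sum_v\sigma_v^2=O(|\core\lambda|+1)$.

\begin{lem}
\label{lem:core}
All but $o(p(r))$ partitions $\lambda$ of $r$ satisfy $|\core\lambda|\leq r^{3/5}$.
\end{lem}
\begin{proof}
There are $r^{O(1)}$ possible collections of charges. If $|\core\lambda|>r^{3/5}$,
then $\ell w(\lambda)\leq r-r^{3/5}$. By~(\ref{eq:HR}), the number of such $\lambda$
is at most $r^{O(1)}\exp(\kappa\sqrt{r-r^{3/5}})=o(p(r))$.
\end{proof}

\begin{lem}
\label{lem:middle}
For any pair of partitions $(\lambda,\nu)$,
$$
\sum_{m\in M}K_m(\lceil m/2\rceil)
=w(\lambda)+w(\nu)+O(|\core\lambda|+|\core\nu|+1).
$$
\end{lem}
\begin{proof}
For $i+j=m$, the condition $i<\lceil m/2\rceil$ means $i<j$. So the left-hand side is
$$
\sum_{i+j\in M,\ i<j}(1-a_i)b_j+\sum_{i+j\in M,\ i\geq j}a_i(1-b_j).
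$$
The condition $i+j\in M$ matches each runner $A=a^v$ of $\lambda$ with exactly one
runner $A'=b^{v'}$ of $\nu$. Put
$$
d_I=A'_I-A_I,\qquad\sigma=\sum_Id_I=\sigma_{v'}(\nu)-\sigma_v(\lambda),\qquad
n=\sum_Id_I^2.
$$
Write $i=\ell I+v$ and $j=\ell I'+v'$. The terms with $I\ne I'$ contribute
$Q(A,A')+Q(A',A)$, and
$$
Q(A,A')+Q(A',A)-Q(A,A)-Q(A',A')=\sum_{I<I'}d_Id_{I'}=\frac{\sigma^2-n}{2}.
$$
The terms with $I=I'$ contribute $\sum(1-A_I)A'_I=(n+\sigma)/2$ if $v<v'$, and
$\sum A_I(1-A'_I)=(n-\sigma)/2$ otherwise. The total contribution of the two runners
is therefore
$$
Q(A,A)+Q(A',A')+\frac{\sigma^2\pm\sigma}{2}.
$$
It remains to sum over $v$ and to apply~(\ref{eq:core}).
\end{proof}

\subsection{Moving the cuts}
Put $\theta=\pi/\sqrt{6r}$ and $L=\lfloor\theta^{-1/2}\rfloor$. For any two sequences
$a,b$ of zeros and ones define
$$
U_m=\sum_{i=\lceil m/2\rceil}^{\lceil m/2\rceil+L-1}(a_i-b_{m-i}),\qquad
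G=\sum_{m\in M,\ |m|\leq1/\theta}\max(U_m,0).
$$
For Maya sequences, the definition of $K_m$ gives
$K_m(\lceil m/2\rceil+L)=K_m(\lceil m/2\rceil)-U_m$. Hence
\begin{equation}
\label{eq:gain}
\sum_{m\in M}k_m(\mu)\leq\sum_{m\in M}K_m(\lceil m/2\rceil)-G.
\end{equation}

Now let all the $a_i$ and $b_i$ be independent random variables with values in
$\{0,1\}$, such that
$$
\bP(a_i=1)=\bP(b_i=1)=\psi(i):=\frac{1}{1+\exp(\theta(i+\frac12))}.
$$

\begin{lem}
\label{lem:gain}
There are $c_1,c_2>0$ such that $\bP(G\leq c_1r^{5/8})\leq\exp(-c_2r^{1/4})$ for all
large $r$.
\end{lem}
\begin{proof}
We first estimate the expectation of $G$. Let $|m|\leq1/\theta$.
In each term of $U_m$ the two indices differ by less than $2L$, and $\psi$ has
Lipschitz constant $\theta/4$. So $|\bE U_m|\leq\theta L^2/2\leq1/2$.

For large $r$, every index $i$ occurring in $U_m$ satisfies
$|\theta(i+\frac12)|\leq1$. Each of the $2L$ variables in $U_m$ then has variance at
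least $1/6$. Thus $W=U_m-\bE U_m$ has variance $V\geq L/3\geq1$.
Since $W$ is a sum of independent centered variables bounded by $1$, we have
$\bE W^4\leq3V^2+V\leq4V^2$. By H\"older's inequality,
$$
\bE|W|\geq\frac{V^{3/2}}{(\bE W^4)^{1/2}}\geq\frac{\sqrt V}{2}.
$$
As $\bE W=0$, it follows that $\bE\max(U_m,0)\geq\sqrt V/4-1/2$.

The sum defining $G$ has at least $1/(\ell\theta)$ terms. Here $1/\theta$ has order
$r^{1/2}$ and $L$ has order $r^{1/4}$. Therefore $\bE G\geq2c_1r^{5/8}$ for some
$c_1>0$ and all large $r$.

We now use McDiarmid's inequality~\cite{McD}. It says that if a function $G$ of $n$
independent variables changes by at most $d$ when one variable is changed, then
$$
\bP(G\leq\bE G-u)\leq\exp(-2u^2/nd^2)\qquad\text{for }u>0.
$$
Our $G$ depends on $n=O(r^{1/2})$ variables. Each of them occurs in at most $2L$ of the
sums $U_m$, so we can take $d=2L=O(r^{1/4})$. The choice $u=c_1r^{5/8}$ proves the
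lemma.
\end{proof}

\begin{lem}
\label{lem:count}
The number of top pairs with $G\leq c_1r^{5/8}$ is $o(p(r)p(s))$.
\end{lem}
\begin{proof}
By~(\ref{eq:maya}), the random sequence $a$ equals the Maya sequence of a given
partition $\lambda$ with probability
$$
\exp(-\theta|\lambda|)\prod_{k\geq0}\bigl(1+\exp(-\theta(k+\tfrac12))\bigr)^{-2}.
$$
The function $\log(1+\exp(-\theta u))$ is convex in $u$. So the sum of its values at
the points $k+\frac12$ is at most its integral over $u>0$, which equals
$\pi^2/(12\theta)$. The above probability is therefore at least
$\exp(-\theta|\lambda|-\pi^2/(6\theta))$.

By the choice of $\theta$ we have $\theta r+\pi^2/(6\theta)=\kappa\sqrt r$. So each top
pair occurs with probability at least $\exp(-2\kappa\sqrt r-O(1))$.
By Lemma~\ref{lem:gain}, the number of top pairs with $G\leq c_1r^{5/8}$ is at most
$$
\exp\left(2\kappa\sqrt r-c_2r^{1/4}+O(1)\right).
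$$
This is $o(p(r)p(s))$ by~(\ref{eq:HR}).
\end{proof}

\subsection{Proof of Proposition~\ref{prp:typical}}
By Lemmas~\ref{lem:core} and~\ref{lem:count}, all but $o(p(r)p(s))$ top pairs have
both cores of size $O(r^{3/5})$ and satisfy $G>c_1r^{5/8}$. For such a pair,
Lemma~\ref{lem:middle} and~(\ref{eq:gain}) give
$$
\sum_{m\in M}k_m(\mu)\leq\frac{r+s}{\ell}+O(r^{3/5})-c_1r^{5/8}.
$$
Since $3/5<5/8$ and $r-s$ is bounded, the proposition holds with $c_0=c_1/2$. \qed

\end{document}
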